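\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremN}{Theorem N}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Xm}{X_{\min}}

\title{Crossing tribes of virtual links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nikonov classified the tribes of crossings for links in a fixed thickened surface and found the universal index on the minimal genus diagrams of a virtual link. We remove the restriction on the surface. For every virtual link, the universal index of a crossing in a diagram of any genus is the unique irreducible representative of the link marked by that crossing. Tribes are distinguished by this index together with a holonomy. For knots, and for all links from which no classical link splits off, the holonomy is a coset in the symmetry group of the minimal representative. It follows that the unknot has diagrams with arbitrarily many tribes which no index can tell apart.
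\end{abstract}

\section*{Introduction}

Many invariants of virtual links are sums over the crossings of a diagram, each crossing being weighted by a label that survives Reidemeister moves. Such labels go back to V.~Turaev~\cite{T} and A.~Henrich~\cite{H}, and their axioms are due to Z.~Cheng~\cite{Cheng} and M.~Xu~\cite{Xu}. The partition of crossings into tribes is a local form of this notion, introduced by I.~Nikonov.

In~\cite{Ntribe} Nikonov proved that two crossings of a link diagram in a fixed surface lie in one tribe exactly when their component and homotopy types agree. For virtual links, where the surface may change, he found the universal index on the diagrams of minimal genus. His later papers~\cite{Ntrait,Ntop,Nknotoid} deal with more general labels, with other elements of diagrams in a fixed surface, and with knotoids. To our knowledge, neither the tribes nor the universal index have been described on the set of all diagrams of a virtual link. The difficulty is that a crossing can obstruct a destabilization which the link itself admits.

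Here we describe both. We mark a link in a thickened surface by the homotopy class of the vertical segment at a crossing. A marked link has a unique irreducible destabilization, and this is the universal index (Theorem~\ref{thm:index}). Two crossings lie in one tribe if and only if one mark can be turned into the other along a loop that is trivial in a certain groupoid $\Pi$ (Theorem~\ref{thm:tribes}). These two results hold for all virtual links. If no classical link splits off, in particular for all knots, we show that $\Pi$ is equivalent to the symmetry group of the minimal representative (Theorem~\ref{thm:holonomy}). In other words, the identification in Kuperberg's uniqueness theorem~\cite{Kup} is canonical. This gives an explicit classification of tribes (Theorem~\ref{thm:explicit}). For each of the remaining links Theorem~\ref{thm:holonomy} is false (Remark~\ref{rem:split}), and there we know $\Pi$ only by generators and relations.

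We use Nikonov's theorem and his device of pulling fingers out of a diagram. The idea of proving uniqueness of irreducible representatives by lifting isotopies to coverings is taken from V.~Chernov and R.~Sadykov~\cite{CS}; see~\cite{CFS} for wedges of flat curves. The least support in Section~\ref{sect:holonomy} is a special case of the ideas behind the characteristic submanifold~\cite{JS,Joh}.

Section~\ref{sect:def} fixes the terminology and translates crossings into marks. Section~\ref{sect:tribes} proves the criterion for tribes, and Section~\ref{sect:index} finds the universal index. In Section~\ref{sect:holonomy} we compute $\Pi$, make the criterion explicit and give examples.

\section{Definitions}\label{sect:def}

Let $\LL$ be an oriented virtual link with $n$ numbered components. A \emph{diagram} of $\LL$ is a link diagram $D$ on a closed oriented surface $F$. The surface may be disconnected, but each of its components meets $D$. The \emph{elementary morphisms} are Reidemeister moves, orientation preserving diffeomorphisms of surfaces, and adding or removing a tube away from $D$, see~\cite{CKS}. Diagrams with the same Gauss diagram are related by morphisms of the last two kinds. Hence the notions below do not change if one uses only connected surfaces, or plane virtual diagrams.

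\subsection{Tribes and indices}

\begin{definition}[\cite{Ntribe,Xu}]
A \emph{tribal system} is a choice of an equivalence relation on the crossings of each diagram of $\LL$ such that
\begin{itemize}
\item[(T0)] two crossings that survive an elementary morphism are equivalent before it if and only if they are equivalent after it;
\item[(T2)] two crossings that can be removed by a second Reidemeister move are equivalent.
\end{itemize}
The \emph{tribes} are the classes of the finest tribal system.

An \emph{index} is a function on the crossings of all diagrams of $\LL$ which keeps its value on each crossing surviving an elementary morphism, and takes equal values on two crossings as in (T2). An index is \emph{universal} if every index factors through it in a unique way.
\end{definition}

\subsection{Reductions}

Let $I=[0,1]$. A \emph{thickened surface} is an oriented manifold $M$ with a distinguished top and bottom which admits a \emph{product structure} $M\cong F\times I$. Diffeomorphisms, embeddings and isotopies of thickened surfaces always respect the orientation, the top and the bottom. A subset of $F\times I$ is \emph{vertical} if it is a union of fibres $x\times I$. We use two known facts about a compact oriented surface $F$.
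\begin{itemize}
\item[(A)] The group of diffeomorphisms of $F\times I$ fixed on $F\times 0\cup\partial F\times I$ is contractible (\cite{Hat1,Hat2}; see also~\cite{Ntop}). So the inclusion of the maps $f\times\id$ into the group of all diffeomorphisms of $F\times I$ is a weak homotopy equivalence, and the same is true relative to $\partial F\times I$.
\item[(B)] Let $F\ne S^2$. A disjoint union of incompressible annuli joining the top to the bottom, and of discs meeting $\partial F\times I$ in two vertical arcs, is isotopic to a vertical surface. An incompressible surface with boundary in the top is parallel to a subsurface of the top~\cite[Lemma 3.4, Corollary 3.2]{Wal}.
\end{itemize}

A \emph{representative} of $\LL$ is a pair $X=(M,L)$, where $M$ is a thickened closed surface and $L$ is a link in it which represents $\LL$ and meets every component of $M$. Every diagram defines a representative. An \emph{isomorphism} is a diffeomorphism of pairs preserving the orientation and numbering of the link. Isotopies of isomorphisms are taken through isomorphisms, and $\Sym(X)$ is the group of isotopy classes of automorphisms of $X$.

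\begin{definition}
A \emph{plug} is a submanifold of $M$ which has the form $D^2\times I$ in some product structure. A \emph{support} of $X$ is a submanifold $N$ which has the form $S\times I$ in some product structure, where $S$ is a compact subsurface, $L\subset\operatorname{int}S\times I$, and every component of $N$ meets $L$. We put $\partial_vN=\partial S\times I$.

A \emph{reduction} $d\colon X\to Y$ is a diffeomorphism of a support of $X$ onto a support of $Y$ which takes the link to the link, such that the complement of the image consists of plugs. These plugs are the \emph{caps} of $d$.
\end{definition}

Thus $Y$ lives on the surface $\hat S$ obtained by capping $\partial S$ with discs. Isomorphisms and destabilizations are reductions.

A support is \emph{full} if no component of its complement is a plug. Every reduction extends over such plugs to a reduction with full support, and by (A) the extension is unique up to isotopy. A reduction is \emph{trivial} if it extends to an isomorphism, and $X$ is \emph{irreducible} if all reductions from $X$ are trivial. The non-negative number
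\[
\mu(X)=\operatorname{genus}(F)+n-|\pi_0(F)|
\]
decreases under every nontrivial reduction.

A support $N'\subset N$ is \emph{nested} in $N$ if both are vertical in one product structure. By (A), nesting is transitive. Let $d\colon X\to Y$ and $d'\colon X\to Y'$ be reductions with supports $N$ and $N'$, where $N'$ is nested in $N$. Then the map $d'd^{-1}$ on $d(N')$ is a reduction $Y\to Y'$. We denote it by $d'/d$.

\begin{definition}
The groupoid $\Pi$ has the representatives of $\LL$ as objects. It is generated by the reductions, subject to the relations
\begin{itemize}
\item[(R1)] isotopic isomorphisms are equal;
\item[(R2)] $d'=(d'/d)\circ d$ whenever the support of $d'$ is nested in that of $d$.
\end{itemize}
\end{definition}

Suppose a reduction $e\colon X\to X$ is the inclusion of its support. Then $e/e=e$, so $e\circ e=e$ and $e=1$. Consequently:
\begin{itemize}
\item[(R3)] if $d,d'\colon X\to Y$ and $d'$ is the restriction of $d$ to a nested support, then $d'=d$ in $\Pi$.
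\end{itemize}
It also follows that composition with an isomorphism in $\Pi$ is the ordinary composition of maps.

\subsection{Chords}

A \emph{chord} of $X$ is a homotopy class of paths in $M$ joining two distinct points of $L$. During a homotopy the path may cross $L$, and its ends may slide along $L$ without meeting each other. The chord $a_v$ of a crossing $v$ is the vertical segment from the overcrossing to the undercrossing.

A chord from a component to itself amounts to an element of $\pi_1(F)$ modulo conjugation by the class of that component. A chord between two components amounts to a double coset with respect to their classes. These are the homotopy types of~\cite{Ntribe}, so for links the main theorem of that paper reads as follows.

\begin{theoremN}[{\cite[Theorem 1]{Ntribe}}]
If only isotopies and Reidemeister moves in a fixed surface are allowed, then crossings $v$ and $w$ belong to one tribe if and only if $a_v=a_w$.
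\end{theoremN}

A \emph{marked representative} is a pair $(X,a)$, where $a$ is a chord of $X$. A reduction $d\colon X\to Y$ \emph{carries} $a$ to $b$ if some path representing $a$ lies in the support of $d$ and its image represents $b$. We then call $d\colon(X,a)\to(Y,b)$ a \emph{marked reduction}. The pair $(X,a)$ is \emph{irreducible} if all marked reductions from it are trivial. A \emph{marked path} is a sequence of marked reductions and their formal inverses. It has a class in $\Pi$.

Let $\sim$ be the finest family of equivalence relations on the sets of chords with the following property: if a reduction carries $a$ to $b$ and $a'$ to $b'$, then $a\sim a'$ if and only if $b\sim b'$.

\begin{lemma}\label{lem:dictionary}
1. Crossings $v$ and $w$ of a diagram belong to one tribe if and only if $a_v\sim a_w$.

2. The assignment $v\mapsto(X,a_v)$ identifies indices with the functions on marked representatives that are invariant under marked reductions.
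\end{lemma}

\begin{proof}
An elementary morphism, or its inverse, gives a reduction that carries the chord of each surviving crossing to the chord of its image. Two crossings as in (T2) have the same chord. So the relation $a_v\sim a_w$ is a tribal system, and an invariant function gives an index.

Conversely, let $a,a'$ be chords of the representative of a diagram $D$. For each of them, pull a thin finger out of $D$ along the projection of a representing path, and lay its tip over the arc where the path ends. This takes only increasing second Reidemeister moves, and it creates crossings with the chords $a$ and $a'$. Put $a\approx a'$ if these crossings belong to one tribe. Any two families of fingers can be pulled together, in either order. Hence, by (T0) and Theorem~N, the relation $\approx$ does not depend on the fingers and is an equivalence relation. Moreover, $a_v\approx a_w$ if and only if $v$ and $w$ belong to one tribe.

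The fingers can be chosen outside the small disc where a given Reidemeister move takes place. They can also be chosen in any subsurface $S$ that contains $D$ and the projections of the two paths; the passage from $F$ to $\hat S$ is then a sequence of elementary morphisms that do not touch the diagram. So $\approx$ is preserved in both directions by Reidemeister moves, by diffeomorphisms of surfaces and by the passage from $F$ to $\hat S$. By (A), these operations generate all reductions. Therefore $\approx$ is defined on all representatives and has the property that defines $\sim$. Hence $a_v\sim a_w$ implies $a_v\approx a_w$.

The same argument extends an index to an invariant function: its value on a chord is its value at the tip of a finger. The extension is unique, since every chord is realized in this way.
\end{proof}

\section{Crossing tribes of a virtual link}\label{sect:tribes}

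Chords modulo $\sim$ can be transported along a stabilization, but not always along a destabilization. We will enlarge these sets so that transport becomes possible in both directions.

\begin{definition}
An \emph{injective system} $T$ assigns a set $T(X)$ to each representative and an injection $d^*\colon T(Y)\to T(X)$ to each reduction $d\colon X\to Y$, so that the relations (R1) and (R2) are respected.
\end{definition}

An injective idempotent map is the identity. So an injective system respects (R3) as well, and isomorphisms induce bijections.

The basic example is the set $T_0(X)$ of chords modulo $\sim$. Any chord $b$ of $Y$ can be moved off the caps of $d$, so $d$ carries some chord $a$ to $b$, and we put $d^*[b]=[a]$. By the defining property of $\sim$, this map is well defined and injective.

\subsection{Auxiliary lemmas}

A \emph{system of plugs} in a support $N$ (possibly $N=M$) is an embedding of finitely many copies of $D^2\times I$ in $N\setminus L$ which has the form $\varphi\times\id$ in some product structure of $N$. Several systems are \emph{compatible} if they are disjoint and their union is again a system of plugs.

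\begin{lemma}\label{lem:unlink}
Let $P_1,\dots,P_m$ be systems of plugs in $N$. Suppose that isotopies $P_i(u)$, $u\in[0,1]$, which may cross $L$ and each other, make them compatible. Then they can be made compatible by isotopies in $N\setminus L$. If $P_i(u)\cap P_j(u)=\emptyset$ for all $u$, then $P_i$ and $P_j$ remain disjoint during the new isotopies too.

In particular, any finitely many systems can be made compatible by isotopies in $N\setminus L$, with one of them kept fixed.
\end{lemma}

\begin{proof}
Shrink the plugs to thin neighbourhoods of framed arcs. After a small perturbation, the given motion is a sequence of ambient isotopies of $N$ and crossing changes between arcs of different systems. A crossing change is made by pushing a finger of one arc along a path until it passes through the other arc. Compatibility is invariant under diffeomorphisms. So we may omit the ambient isotopies, provided we pull back by them the paths of the subsequent crossing changes. By general position these paths miss $L$, and the fingers give the required isotopies. Two systems meet only at a crossing change between them.

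For the last claim, fix a product structure. By (A) each system is isotopic to a vertical one, and thin vertical plugs in general position are disjoint. The motion of any one system can be undone by an ambient isotopy fixing $L$.
\end{proof}

A \emph{handle system} $P$ on $X$ is a system of plugs in $M$ grouped in pairs. Removing the plugs and joining each pair by a thickened tube gives a representative $X_P$ and a reduction $d_P\colon X_P\to X$. More generally, for $P\subset Q$ we have a reduction $X_Q\to X_P$.

\begin{remark}\label{rem:tubes}
Every reduction $d\colon X\to Y$ is a restriction of $d_P\circ f$ for some isomorphism $f\colon X\to Y_P$. Indeed, each component of $F\setminus S$ is obtained by attaching tubes to the discs that cap its boundary.
\end{remark}

Fix an injective system $T$. A \emph{germ} on $X$ is a pair $(P,t)$, where $P$ is a handle system and $t\in T(X_P)$. An isotopy from $P$ to $P'$ in $M\setminus L$ induces an isomorphism $X_P\to X_{P'}$ and so transports $t$. Germs related in this way are \emph{isotopic}.

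Two germs $(P,t)$ and $(P',t')$ with compatible systems \emph{agree} if $t$ and $t'$ have the same image in $T(X_{P\cup P'})$. By injectivity, this can be tested in $T(X_Q)$ for any handle system $Q\supset P\cup P'$. Hence agreement is transitive within a compatible family. It is also preserved by isotopies of $P\cup P'$ in $M\setminus L$.

\begin{lemma}\label{lem:agree}
Compatible isotopic germs agree.
\end{lemma}

\begin{proof}
Step 1. Suppose that $P$ and $P'$ are \emph{parallel}: they are the restrictions of a thicker system to two disjoint subdiscs of $D^2$, and the isotopy translates one subdisc to the other. Replacing the pairs of plugs one at a time, we may assume that $P$ is a single pair.

Let $N$ be the complement of the thick plugs. Both $X_P$ and $X_{P'}$ are identified with $Y=N\cup(Z\times I)$, where $Z$ is an annulus. We must compare the two reductions $e,e'\colon X_{P\cup P'}\to Y$. Choose a thickened band $B$ that leaves $N$, runs through the tube of $P$ and returns to $N$. Choose a band $B'$ that runs alongside it through the tube of $P'$, so that $B\cap B'=\emptyset$ and $e(B)$, $e'(B')$ are disjoint parallel bands across $Z\times I$.

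These two bands cut $Z$ into discs. So the map equal to $e$ on $N\cup B$ and to $e'$ on $B'$ is a reduction $\psi\colon X_{P\cup P'}\to Y$. The reductions $e$ and $\psi$ have a common restriction to $N\cup B$, while $e'$ and $\psi$ have a common restriction to $N\cup B'$. By (R3), $e^*=\psi^*=e'^*$.

Step 2. Let compatible germs $(P_0,t_0)$ and $(P_1,t_1)$ be joined by an isotopy $P_s$ in $M\setminus L$. Choose a product structure in which $P_0\cup P_1$ is vertical, and ignore $L$ for the moment. The systems isotopic to $P_0$ form a homogeneous space of the diffeomorphism group of $M$. Applying (A) to this group and to the stabilizer of $P_0$, we see that the subspace of systems of the form $\varphi\times\id$ is weakly equivalent to the whole space. Hence there is a family of systems $P_{s,u}$ such that
\[
P_{s,0}=P_s,\qquad P_{0,u}=P_0,\qquad P_{1,u}=P_1,\qquad P_{s,1}\text{ is vertical}.
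\]

Choose disjoint subdiscs $\Delta_0,\Delta_1\subset D^2$ and a subdivision $0=s_0<\dots<s_k=1$. Let $R_i(u)$ be the restriction of $P_{s_i,u}$ to $\Delta_{i\bmod 2}\times I$. Transport $t_0$ along $P_s$ to a germ on each $R_i(0)$. If the subdivision is fine enough, then $R_i(u)\cap R_{i+1}(u)=\emptyset$ for all $u$, and the germs on $R_i(0)$ and $R_{i+1}(0)$ are isotopic, as a pair, to parallel germs. They agree by Step~1. The systems $R_0(u)\subset P_0$ and $R_k(u)\subset P_1$ are also disjoint for all $u$. The systems $R_i(1)$ are vertical, so they become compatible after shrinking and a small perturbation.

By Lemma~\ref{lem:unlink}, we can make all the $R_i(0)$ compatible by isotopies in $M\setminus L$ during which the pairs $(R_i,R_{i+1})$ and $(R_0,R_k)$ stay disjoint. In the resulting family consecutive germs agree, so the first agrees with the last. The pair formed by these two is isotopic to the original pair of germs, which therefore agree.
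\end{proof}

\subsection{Extension of injective systems}

\begin{proposition}\label{prop:extend}
Every injective system $T$ embeds in an injective system $T_\infty$ in which all the maps $d^*$ are bijective.
\end{proposition}

\begin{proof}
Call two germs on $X$ \emph{equivalent} if some compatible isotopic copies of them agree. In that case any compatible copies agree. Indeed, given two compatible pairs of copies, use Lemma~\ref{lem:unlink} to make the two pairs compatible with each other, and apply Lemma~\ref{lem:agree} twice. Making three germs compatible shows that equivalence is transitive, and it is reflexive by Lemma~\ref{lem:agree}. Let $T^+(X)$ be the set of equivalence classes. The map $t\mapsto(\emptyset,t)$ embeds $T(X)$ in $T^+(X)$.

Let $d\colon X\to Y$ be a reduction with support $N$, and let $(P,t)$ be a germ on $Y$. By Lemma~\ref{lem:unlink}, applied to $P$ and the caps, we may assume that $P$ is a system in $d(N)$. Then $d$ induces a reduction $X_{d^{-1}P}\to Y_P$. Pulling $t$ back along it gives a germ $d^*(P,t)$ on $X$.

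Any two germs whose systems $P,P'$ lie in $d(N)$ can be made compatible by isotopies inside $d(N)$, and this changes their pull-backs only by isotopies. The map $T(Y_{P\cup P'})\to T(X_{d^{-1}(P\cup P')})$ is injective. So the germs are equivalent if and only if their pull-backs are. Thus $d^*\colon T^+(Y)\to T^+(X)$ is well defined and injective, and it extends the original map $d^*$. Relation (R1) holds because isotopic germs are equivalent. To check (R2), place $P$ in the image of the smaller support and use (R2) for $T$. So $T^+$ is an injective system containing $T$.

Now let $t\in T(X_P)$. To compute $d_P^*(P,t)$, we replace $(P,t)$ by a parallel copy $(P',t')$ disjoint from it. By Lemma~\ref{lem:agree}, $t$ and $t'$ have the same image in $T(X_{P\cup P'})$. This says that $d_P^*(P,t)=(\emptyset,t)$ in $T^+(X_P)$. Hence
\[
T(X_P)\subset d_P^*\,T^+(X).
\]
Let $T_\infty$ be the union of $T\subset T^+\subset T^{++}\subset\cdots$. In $T_\infty$ every map $d_P^*$ is surjective. By Remark~\ref{rem:tubes} and (R3), every map $d^*$ is then bijective.
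\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:tribes}
Let $D$ be any diagram of a virtual link, and let $X$ be its representative. Two crossings $v$ and $w$ of $D$ belong to one tribe if and only if there is a marked path from $(X,a_v)$ to $(X,a_w)$ whose class in $\Pi$ is the identity.
\end{theorem}

\begin{proof}
The existence of such a path is an equivalence relation on chords. It has the property that defines $\sim$, because a conjugate of the identity is the identity. So it holds whenever $a_v\sim a_w$.

Conversely, apply Proposition~\ref{prop:extend} to $T_0$. The resulting system $T_\infty$ is a contravariant functor on $\Pi$. If a marked path from $(X,a)$ to $(Y,b)$ has the class $\gamma$, then $\gamma^*[b]=[a]$ in $T_\infty(X)$. For $\gamma=1$ we get $[a_v]=[a_w]$ in $T_\infty(X)$, hence also in $T_0(X)$. Lemma~\ref{lem:dictionary} completes the proof.
\end{proof}

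\section{Universal index}\label{sect:index}

We next find out when a marked path exists.

Let $S\subset F$ be a compact subsurface. For each component of $S$ take the covering of $F$ defined by the image of its fundamental group, and let $F_S$ be the disjoint union of these coverings. The surface $S$ lifts to $F_S$, and the lift is surjective on the fundamental group of each component. So $F_S$ is obtained from $S$ by attaching a disc or a half-open annulus to each boundary circle.

Let $E$ be an oriented surface without boundary, possibly noncompact, whose components have finite genus. Suppose a marked link lies in $E\times I$. In each component of $E$ that meets the link, take a compact connected subsurface of full genus containing the projections of the link and of the marking path, and cap its boundary. We denote the resulting marked representative by $[E]$. Enlarging the subsurfaces changes it only by an isomorphism, and so does an isotopy of the marked link in $E\times I$. An open subset $U\subset E$ containing the projections gives a marked reduction $[E]\to[U]$.

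\begin{lemma}\label{lem:diamond}
For any marked reductions $d_i\colon(X,a)\to(Y_i,b_i)$, $i=0,1$, there are marked reductions $e_i\colon(Y_i,b_i)\to(Z,c)$ with a common target.
\end{lemma}

\begin{proof}
Fix a product structure $M=F\times I$. By (A), each of the two supports is made vertical by an isotopy of $M$. So we have an isotopy of links $L_t$, a family of paths $\alpha_t$ with distinct ends on $L_t$, $t\in[0,1]$, and subsurfaces $S_0,S_1\subset F$ such that
\[
L_i\cup\alpha_i\subset \operatorname{int}S_i\times I,\qquad (Y_i,b_i)\cong(\hat S_i\times I,L_i,\alpha_i).
\]
Put $F_i=F_{S_i}$. The lift of $L_i\cup\alpha_i$ to $S_i\times I\subset F_i\times I$ continues to a lift of the whole family. The two lifts together define a lift of the family to $E\times I$, where
\[
E=F_0\times_FF_1
\]
is the fibre product. We write $[\,\cdot\,]_t$ for the marked representative given by the lift at time $t$.

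Let $U_i\subset E$ be the preimage of $\operatorname{int}S_i\subset F_i$. Since $S_i\to F$ is injective, $U_i$ projects injectively onto an open subset of $F_{1-i}$. In particular, its components have finite genus. The surface $E$ is obtained from the closure of $U_i$ by attaching discs, half-open annuli and half-planes, each along a single boundary component. So each component of $E$ contains exactly one component of $U_i$ and has the same genus. Hence $[U_i]_i\cong[E]_i$, and we obtain
\begin{equation}\label{eq:diamond}
\begin{aligned}
(Y_0,b_0)&\cong[F_0]_0\cong[F_0]_1\longrightarrow[U_1]_1\cong[E]_1\cong[E]_0,\\
(Y_1,b_1)&\cong[F_1]_1\cong[F_1]_0\longrightarrow[U_0]_0\cong[E]_0.
\end{aligned}
\end{equation}
These are the required reductions.
\end{proof}

\begin{theorem}\label{thm:index}
Let $\LL$ be any virtual link. Every marked representative is taken by a sequence of marked reductions to an irreducible one, which is unique up to isomorphism. Let $\iota^u(v)$ be the isomorphism class of the irreducible marked representative obtained from $(X,a_v)$. Then $\iota^u$ is the universal index on all diagrams of $\LL$. Its set of values is the set of all isomorphism classes of irreducible marked representatives of $\LL$.
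\end{theorem}

\begin{proof}
Existence holds because $\mu$ decreases. We prove uniqueness by induction on $\mu(X)$. There is nothing to prove if $(X,a)$ is irreducible. Otherwise we may assume that two given sequences begin with nontrivial reductions $d_0$ and $d_1$. By Lemma~\ref{lem:diamond} and the induction hypothesis, both end at the irreducible marked representative obtained from $(Z,c)$.

So a function is invariant under marked reductions if and only if it factors through the irreducible representative. Now apply Lemma~\ref{lem:dictionary}. Every value is attained, since every chord is realized by a finger.
\end{proof}

Without the marks the same argument proves Kuperberg's theorem: $\LL$ has a unique irreducible representative. We denote it by $\Xm$.

\begin{remark}
Theorem~\ref{thm:index} also holds for flat links. One replaces isotopies by homotopies, chords by unoriented chords, and Theorem~N by its flat version~\cite[Theorem 2]{Ntribe}. The proofs of Lemmas~\ref{lem:dictionary} and~\ref{lem:diamond} are unchanged. We do not treat the tribes of flat links here.
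\end{remark}

\section{Links without classical summands}\label{sect:holonomy}

We say that $\LL$ \emph{has a classical summand} if some representative lives on a disconnected surface with a sphere component. Knots and non-split links have no classical summand. In this section, apart from Remark~\ref{rem:split}, we assume that $\LL$ has none. The assumption is used in the following form.
\begin{itemize}
\item[(G)] A component of a support with planar base contains all of $L$. A ball in the interior of $M$ whose boundary misses $L$ contains all or none of $L$.
\end{itemize}
The first claim follows by capping. For the second, shrink the ball, move it off the projection of the rest of the link, and surround it by a plug.

\subsection{The least support}

\begin{lemma}\label{lem:least}
Every representative $X$ has a full support $N_X$ with the following property. For each full support $N$ there is an automorphism $g$ of $X$, isotopic to the identity, such that $g(N_X)$ is nested in $N$.
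\end{lemma}

\begin{proof}
We treat the components of $M$ separately, so let $F$ be connected. If $F=S^2$, then by (G) the only full support is $M$. Let $F\neq S^2$, so that $M$ is irreducible. Suppose that the base of a full support has a contractible boundary circle. An innermost such circle bounds a disc component of the base, and by (G) the support is a plug. For all other full supports the annuli $\partial_vN$ are incompressible.

\emph{Case 1: $L$ lies in a ball $B$.} Let $N$ be a full support other than a plug. If $\partial B$ meets $\partial_vN$, compress it along an innermost disc of $\partial_vN$. By (G), one of the two new spheres bounds a ball containing $L$. Repeating this, we get $B\subset N$. Then $B$ lies in a plug nested in $N$. It remains to show that any two plugs $N,N'$ which are supports are isotopic by an isotopy fixing $L$.

Remove collars from $N$ and $N'$ to obtain balls $B$ and $B'$ containing $L$. An innermost disc cut from $\partial B'$ by $\partial B$ forms two spheres with discs of $\partial B$. By (G), exactly one of the two balls they bound misses $L$, and an isotopy across it reduces $\partial B\cap\partial B'$. When the spheres are disjoint, they cobound a copy of $S^2\times I$ missing $L$. So we may assume that $B=B'$.

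By (A) there is an isotopy $h_t$ of $M$ with $h_0=\id$, $h_1(N)=N'$ and $h_1|_B=\id$. The loop of embeddings $h_t|_B$ defines an element of the fundamental group $\pi_1(F)\times\Z_2$ of the frame bundle of $M$. Every such element is also produced by moving $N$ around $F$ and turning it about its axis. Correcting $h_t$ by such a motion, we make the loop contractible. By the isotopy extension theorem we can then replace $h_t$ by an isotopy fixed on $B$.

\emph{Case 2: $L$ does not lie in a ball.} By (G), $M\setminus L$ is irreducible and no component of a support is a plug. Among all supports choose $N_X=S\times I$ with the largest $\chi(S)$ and, subject to this, with the most boundary circles. This is possible because $S$ has at most $n$ components. The support $N_X$ is full.

Let $N$ be a full support, and put $\A=\partial_vN_X$, $\A'=\partial_vN$. By an isotopy fixing $L$, make $\A$ transverse to $\A'$, with the top curves in minimal position and the bottom curves in minimal position. Subject to this, minimize the number of circles in $\A\cap\A'$. We claim that $\A\cap\A'=\emptyset$.

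An intersection arc with both ends on the top would give homotopic arcs of two top curves. This is impossible in minimal position, and the same holds for the bottom. A circle that is contractible in one annulus is contractible in the other, and an innermost such circle can be removed because $M\setminus L$ is irreducible.

Suppose that an annulus $A'$ of $\A'$ contains essential intersection circles. Then it contains no arcs. Let $E_+$ be the part of $A'$ between the top and the first circle, and let $A$ be the annulus of $\A$ containing that circle. Apply (B) in the piece of $M$ cut along $\A$ that contains $E_+$, counting the upper part of $A$ as part of the top. We see that $E_+$, the upper part of $A$ and an annulus in the top bound a solid torus $V_+$. In the same way the bottom part $E_-$ of $A'$ cuts off a solid torus $V_-$.

Pushing $A$ across $V_+$ gives a parallel annulus missing $L$. The thickened annulus between the two meets $L$ exactly in $V_+\cap L$. So by (G) the torus $V_+$ contains all or none of $L$, and the same is true of $V_-$. These tori have disjoint interiors, because $E_-$ reaches the bottom and so lies outside $V_+$, and likewise $E_+$ lies outside $V_-$. Hence one of them misses $L$. An isotopy of $\A$ across it removes a circle and keeps the top and bottom curves in minimal position. This is a contradiction.

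Finally, suppose that an annulus of $\A'$ contains arcs from the top to the bottom. They cut it into rectangles, one of which lies in $N_X$. By (B) we may assume that this rectangle is vertical. Its top arc is essential in $S$ by minimal position. Cut $N_X$ along the rectangle and discard any component that misses $L$. We get a support with larger Euler characteristic, a contradiction.

Thus $\A\cap\A'=\emptyset$, and by (B) we may assume that $\A\cup\A'$ is vertical. Each annulus of $\A'$ inside $N_X$ cuts off a collar of $\partial_vN_X$ that misses $L$. Otherwise, cutting along it and discarding a component without link, if there is one, would increase either $\chi(S)$ or the number of boundary circles. Shrink $N_X$ across these collars. Then it misses $\A'$. Since each of its components meets $L$, it is nested in $N$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $d\colon X\to Y$ be a reduction with support $N$. Let $g_0,g_1$ be automorphisms of $X$, isotopic to the identity, with $g_i(N_X)\subset N$. Then $k\,d\,g_0=d\,g_1$ on $N_X$ for some automorphism $k$ of $Y$ isotopic to the identity.
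\end{lemma}

\begin{proof}
Write $N=S\times I$, and join $g_0$ to $g_1$ by automorphisms $g_t$. Lift the embeddings $g_t|_{N_X}$ to $F_S\times I$, starting inside the lift of $N$. Since $g_t(L)=L$, the points of $L$ stay in the lift of $N$. Every component of $N_X$ meets $L$, so the lift of $g_1|_{N_X}$ also lies in the lift of $N$. The manifold $F_S\times I$ is $N$ with plugs and open collars attached, so it embeds in $Y$ by a map extending $d$. We obtain an isotopy from $d\,g_0|_{N_X}$ to $d\,g_1|_{N_X}$ through embeddings that take the link to the link. The isotopy extension theorem gives $k$.
\end{proof}

\subsection{Holonomy}

For each $X$ fix a reduction $t_X\colon X\to rX$ with support $N_X$. It is nontrivial when $X$ is reducible. Given a reduction $d\colon X\to Y$, extend it to a full support, choose $g$ as in Lemma~\ref{lem:least}, and put
\[
d^\dagger=(t_Xg^{-1})/d\colon Y\to rX .
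\]
Then $t_X=d^\dagger\circ d$ in $\Pi$. By Lemma~\ref{lem:rigid}, $d^\dagger$ is well defined up to an automorphism of $Y$ isotopic to the identity. It does not change if $d$ is precomposed with an automorphism of $X$ isotopic to the identity.

\begin{theorem}\label{thm:holonomy}
If $\LL$ has no classical summand, then the natural homomorphism $\Sym(\Xm)\to\Pi(\Xm,\Xm)$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $\Pi_m$ be the groupoid given by those generators and relations of $\Pi$ which involve only irreducible representatives and representatives with $\mu\le m$. Then $\Pi$ is the direct limit of the $\Pi_m$, and $\Pi_{-1}$ is the groupoid of irreducible representatives and isotopy classes of isomorphisms. It suffices to show that $\Pi_{m-1}\to\Pi_m$ is an equivalence.

Call an object of $\Pi_m$ \emph{new} if it is not in $\Pi_{m-1}$. We define a functor $\rho\colon\Pi_m\to\Pi_{m-1}$ which is the identity on $\Pi_{m-1}$. For a new object $X$ put $\rho(X)=rX$, and for a reduction from $X$ put
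\[
\rho(d)=(d^\dagger)^{-1}\ \text{ if $d$ is nontrivial},\qquad
\rho(f)=\rho(t_Yf)\ \text{ if $f\colon X\to Y$ is trivial}.
\]
Here a trivial reduction is replaced by an isomorphism extending it. Relation (R1) is preserved by the last remark before the theorem. Consider a relation $d'=(d'/d)\circ d$ with a new source $X$. Filling in complementary plugs preserves nesting, so by (R3) we may assume that both supports are full.

First let $d$ be nontrivial. Then so is $d'$. Choose $g$ with $g(N_X)$ nested in the support of $d'$, and use it for both $d$ and $d'$. Then $d^\dagger=d'^\dagger\circ(d'/d)$ is a relation (R2) of $\Pi_{m-1}$. Hence $\rho(d')=(d'/d)\circ\rho(d)$, as required.

Next let $d=f\colon X\to Y$ be an isomorphism, and let $e=d'/f$ be nontrivial. Write $e^\dagger=(t_Yg^{-1})/e$. Then $t_Yg^{-1}f=e^\dagger\circ(ef)$ is a relation of the kind just treated. Therefore
\[
e^\dagger\circ\rho(ef)=\rho(t_Yg^{-1}f)=\rho(t_Yf)=\rho(f),
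\]
that is, $\rho(ef)=\rho(e)\circ\rho(f)$.

Finally, let $e\colon Y\to Z$ be an isomorphism too. By the previous case,
\[
\rho(ef)=\rho(t_Zef)=\rho(t_Ze)\circ\rho(f)=\rho(e)\circ\rho(f).
\]

So $\rho$ is a functor. The identity $t_X=d^\dagger\circ d$ shows that the reductions $t_X$ for new $X$, together with the identities of the other objects, form an isomorphism between the identity functor of $\Pi_m$ and $\rho$. Hence the inclusion is an equivalence.
\end{proof}

Thus every closed sequence of Reidemeister moves and (de)stabilizations has a \emph{holonomy} in $\Sym(\Xm)$, defined up to conjugation. It is computed by repeated use of the operation $d\mapsto d^\dagger$.

\begin{remark}\label{rem:split}
The hypothesis is necessary. Let $\pi(X)$ be the fundamental group of $M\setminus L$ with the whole top collapsed to one point. A reduction does not change the homotopy type of this space, so $\pi$ is a functor on $\Pi$. Suppose that $\LL$ has a classical summand. Then $\Xm=X'\sqcup X''$, where $X'$ lives on a sphere and $X''$ is nonempty. We have $\pi(\Xm)=\pi(X')*\pi(X'')$, and every automorphism of $\Xm$ preserves both factors.

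Join $X'$ to $X''$ by a tube, so that its diagram lies in a small disc. Slide this diagram under an arc of the other one, and cut it off again. By the Wirtinger relations, this loop conjugates $\pi(X')$ by a meridian of $X''$. So it does not come from $\Sym(\Xm)$.
\end{remark}

\subsection{Classification of tribes}

\begin{lemma}\label{lem:marked}
Every marked path between irreducible marked representatives has the same class in $\Pi$ as some isomorphism of marked representatives.
\end{lemma}

\begin{proof}
We first show that in Lemma~\ref{lem:diamond} one can achieve $e_0\circ d_0=e_1\circ d_1$ in $\Pi$. Take both supports full. By Lemma~\ref{lem:least} and (A), the isotopy $L_t$ can be chosen as the restriction of an isotopy of embeddings $j_t\colon N_X\to F\times I$ such that $j_i(N_X)$ is vertical and lies in $\operatorname{int}S_i\times I$ for $i=0,1$. This isotopy lifts, together with $L_t$, to the thickenings of $F_0$, $F_1$ and $E$. At time $i$ the lift to $E\times I$ lies in $U_i\times I$.

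So each representative in~\eqref{eq:diamond} has a copy of $N_X$ as a support, and hence a reduction to $rX$. The reductions $d_i$ and all the arrows in~\eqref{eq:diamond} take these copies to one another. By (R1) and (R2) they commute with the reductions to $rX$. Therefore $e_0\circ d_0=e_1\circ d_1$.

The induction in the proof of Theorem~\ref{thm:index} now gives more: two sequences of marked reductions from $(X,a)$ to irreducible marked representatives differ in $\Pi$ by an isomorphism of marked representatives. Choose such a sequence at each vertex of the given path, and compare the sequences at adjacent vertices.
\end{proof}

Let $D$ be a diagram with representative $X$. Identify $\Pi(X,X)$ with $\Sym(\Xm)$ by Theorem~\ref{thm:holonomy}, using any path from $X$ to $\Xm$. For each crossing $v$ choose a sequence of marked reductions $\sigma_v$ from $(X,a_v)$ to an irreducible pair $(Y_v,b_v)$. If $\iota^u(v)=\iota^u(w)$, put
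\[
\theta(v,w)=\{\sigma_w^{-1}f\,\sigma_v\mid f\colon(Y_v,b_v)\to(Y_w,b_w)\text{ is an isomorphism}\}\subset\Sym(\Xm).
\]
This is a coset of the subgroup $\theta(v,v)$. By Lemma~\ref{lem:marked} it is the set of classes of all marked paths from $(X,a_v)$ to $(X,a_w)$, so it does not depend on $\sigma_v$ and $\sigma_w$. Theorem~\ref{thm:tribes} now takes the following form.

\begin{theorem}\label{thm:explicit}
Let $D$ be any diagram of a virtual knot, or of a virtual link without classical summands. Two crossings $v$ and $w$ of $D$ belong to one tribe if and only if $\iota^u(v)=\iota^u(w)$ and the coset $\theta(v,w)$ contains the identity.
\end{theorem}

\begin{corollary}
Suppose that $X$ is irreducible; for a knot this means that $D$ has minimal genus. Then $v$ and $w$ belong to one tribe if and only if $a_v=a_w$. Also, $\iota^u(v)=\iota^u(w)$ if and only if $a_w\in\Sym(X)\,a_v$.
\end{corollary}

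\begin{proof}
Take $\sigma_v$ and $\sigma_w$ to be the identity. An automorphism that is trivial in $\Sym(X)$ fixes every chord.
\end{proof}

So passing through diagrams of higher genus merges no tribes of a minimal diagram, and on minimal diagrams $\iota^u$ is the index of~\cite[Section 5]{Ntribe}. The next statement shows that every coset occurs.

\begin{corollary}\label{cor:count}
Let $(Y,b)$ be an irreducible marked representative, and let $H$ be the image of its automorphism group in $\Pi(Y,Y)\cong\Sym(\Xm)$. The supremum, over all diagrams, of the number of tribes on which $\iota^u$ takes the value $(Y,b)$ equals $[\Pi(Y,Y):H]$.
\end{corollary}

\begin{proof}
If $\iota^u(v)=(Y,b)$, then by Lemma~\ref{lem:marked} the classes of marked paths from $(Y,b)$ to $(X,a_v)$ form a coset $\gamma H\subset\Pi(Y,X)$. By Theorem~\ref{thm:tribes}, two such crossings belong to one tribe exactly when their cosets coincide. This gives the upper bound.

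For the lower bound, let $\sigma$ be a sequence of reductions from $Y$ to $\Xm$. Choose $g_1,\dots,g_k\in\Sym(\Xm)$ such that the cosets $\sigma^{-1}g_j\sigma H$ are distinct. Any two reductions with a common target can be completed to a square of reductions that commutes in $\Pi$. Indeed, by Remark~\ref{rem:tubes} we may take them to be $d_P$ and $d_{P'}$, and by Lemma~\ref{lem:unlink} we may make $P$ and $P'$ compatible. Tiling with such squares, we find a representative $W$ and sequences of reductions $\rho_j$ from $W$ to $Y$ such that $\kappa=g_j\sigma\rho_j$ does not depend on $j$.

Lift $b$ along $\rho_j$ to a chord $a_j$ of $W$. The corresponding cosets $\rho_j^{-1}H=\kappa^{-1}g_j\sigma H$ are distinct. It remains to realize the chords $a_j$ by fingers.
\end{proof}

\begin{example}
Let $\LL$ be the unknot, so that $\Xm=(S^2\times I,U)$ with $U$ the equator. Let $p$ be an arc from the bottom to the top that misses $U$. For $f\in\Sym(\Xm)$, the class $f_*[p]-[p]$ in the first homology of $S^2\times I\setminus U$ relative to the boundary is an integer multiple $s(f)$ of the meridian. The map $s$ is a homomorphism. It is onto $\Z$: regard $S^2\times I$ as $S^3$ without two balls, and drag one of the balls once around a meridian of $U$.

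Let $Y$ be an essential simple closed curve on the torus, and let $b$ be a chord that runs once around the torus across this curve. The knot and the chord together generate $\pi_1(T^2)$, so $(Y,b)$ is irreducible. The support $N_Y$ is a thickened annulus, and $rY\cong\Xm$. By Lemma~\ref{lem:least}, any automorphism of $Y$ is isotopic to one that preserves $N_Y$. It respects the orientations, so it preserves each side of $N_Y$. Its holonomy therefore preserves each cap, and taking $p$ in a cap gives $s=0$.

Thus $H\subset\ker s$ has infinite index. By Corollary~\ref{cor:count}, the unknot has diagrams with arbitrarily many different tribes on which every index takes one and the same value.
\end{example}

\begin{example}
Let $m,\ell\subset T^2$ be simple closed curves meeting once, and let $A$ be an annulus around $m$. Let $U\subset A\times I$ be the Whitehead curve. It represents the unknot and is contractible, but it does not lie in a ball of $A\times I$. Pull a finger along $\ell$ to create a crossing $v$ of homotopy type $\ell$.

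The marked representative of $v$ is irreducible. Otherwise $U$ would be isotopic into a thickened annulus around $\ell$. Lift this isotopy to the covering associated with $A$, where that annulus lifts to a simply connected strip. We would find that $U$ lies in a ball of $A\times I$.

Now switch one crossing of the Whitehead clasp. We again get a diagram of the unknot, but this time the knot can be shrunk into a ball. The marked representative of $v$ then reduces to the sphere, so $\iota^u(v)$ has changed. Hence, even for the unknot, the universal index is not determined by the flat diagram with the marked crossing. In particular, it is not determined by the flat-valued indices of~\cite{H}.
\end{example}

\end{document}
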